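# The extreme value law for cusp excursions from ergodicity alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Lim proved an extreme value law for the geodesic flow on the quotient of the hyperbolic plane by the theta group. We give a short proof whose only dynamical input is ergodicity. It uses no symbolic coding, spectral theory or mixing estimate. It applies to every cusped hyperbolic surface of finite area and gives the constant explicitly. We also give a short proof of their extreme value law for the digits of the spliced continued fraction.

## 1. Introduction

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a discrete group such that $M=\Gamma\backslash\mathbb H$ is non-compact and has finite area $A$. Cone points are allowed. Let $g_t$ be the geodesic flow on $T^1M=\Gamma\backslash T^1\mathbb H$, let $m$ be the Liouville probability measure, and let $\gamma_v(t)$ be the base point of $g_tv$.

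The main theorem of Kim, Lee and Lim concerns the theta group $\Theta$, generated by $z\mapsto z+2$ and $z\mapsto-1/z$.

**Theorem A** ([KLL, Theorem 1.2]). *Let $M=\Theta\backslash\mathbb H$ and let $o\in M$ be the image of $i$. For every $y>0$,*
$$\lim_{T\to\infty}m\Big\{v:\ \max_{0\le t\le T}d(o,\gamma_v(t))-\log T\le\log\frac{4y}{\pi^2}\Big\}=e^{-1/y}.$$

They deduce it from a law for the digits $a_n$ of their spliced continued fraction under its invariant measure $\mu$. The definitions are recalled in Section 5.

**Theorem B** ([KLL, Theorem 1.1]). *For every $y>0$,*
$$\lim_{N\to\infty}\mu\Big\{x:\ \max_{1\le n\le N}a_n(x)\le\frac{2Ny}{\log(2+\sqrt3)}\Big\}=e^{-1/y}.$$

We prove the two theorems independently of each other. Theorem A is a special case of the following statement.

**Theorem C.** *Let $M$ be any surface as above and let $o\in M$. Move the $j$-th cusp to $\infty$ by an isometry of $\mathbb H$, scaled so that the highest lifts of $o$ have imaginary part $1$. Let $w_j$ be the width of the cusp in this position, and put $c=\sum_jw_j/(\pi A)$. For every probability measure $\lambda\ll m$ and every $r\in\mathbb R$,*
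$$\lim_{T\to\infty}\lambda\Big\{v:\ \max_{0\le t\le T}d(o,\gamma_v(t))\le\log T+r\Big\}=\exp(-ce^{-r}).$$

### Previous work

Laws of this type for finite-area surfaces go back to Dolgopyat's thesis [D], as reported in [JKS]. Later proofs follow two routes.

The first route is symbolic. Pollicott [P] treated the modular surface using Galambos' theorem [G] on continued fraction digits. Jaerisch, Kesseböhmer and Stratmann [JKS] treated cuspidal windings for essentially free groups, using continued fraction mixing of an induced Bowen–Series map. Baumgartner and Pollicott [BP] treated some Bianchi orbifolds.

The proof in [KLL] also takes this route. It constructs a continued fraction, its natural extension and a cross section. It then proves a spectral gap, applies inclusion–exclusion, and converts digits into distances and iterates into flow time.

The second route is that of Dolgopyat, Fayad and Liu [DFL]. They prove Poisson and Gumbel laws for excursions into a cusp of any finite-volume hyperbolic manifold. They use exponential mixing of all orders and compute all factorial moments.

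### What is new

Our contribution is the proof. Both routes above establish quantitative approximate independence of many excursions. We need no such estimate, for the following reason.

Consider a random geodesic as it descends from a cusp through height $R$. By translation invariance, its forward endpoint is uniformly distributed modulo the width of the cusp, *whatever the value of $R$*. Its future depends essentially only on that endpoint. It is therefore shadowed by a geodesic drawn from a fixed absolutely continuous measure. By ergodicity, the waiting time for the next deep excursion has asymptotically the same law under this measure as under $m$. So the waiting time has no memory, and its tail satisfies $F'=-cF$.

The general framework is known. The comparison of hitting times with return times comes from [HSV] and [HLV], and Lemma 1 is a form of Eagleson's theorem [E]. Zweimüller [Z] showed that ergodicity can replace mixing when the laws of the system shortly after a rare event lie in a set of absolutely continuous measures that is compact in total variation. Our proof of Theorem B is an instance of his method.

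For the flow, the laws after a deep excursion concentrate on closed horocycles instead. The shadowing argument in Step 3 below takes the place of compactness.

None of these results is used as a black box. Beyond basic measure theory and Hilbert space theory, we assume only standard facts about hyperbolic surfaces and their cusps.

## 2. The use of ergodicity

Call a family of measure-preserving maps of a probability space *ergodic* if the only $L^2$ functions invariant under all of them are the constants.

**Lemma 1.** *Let $\mathcal S$ be an ergodic family on a probability space $(X,m)$. Let $E_n$ be measurable sets with $m(E_n\triangle S^{-1}E_n)\to0$ for each $S\in\mathcal S$. Then $\lambda(E_n)-m(E_n)\to0$ for every probability measure $\lambda\ll m$.*

*Proof.* Passing to subsequences, we may assume that $1_{E_n}$ converges weakly in $L^2$. By hypothesis the limit is invariant under $\mathcal S$, so it is a constant $a$. Thus $\int_{E_n}\rho\,dm\to a\int\rho\,dm$ for all $\rho\in L^2$, and by density for all $\rho\in L^1$. Take $\rho=1$ and $\rho=d\lambda/dm$. ∎

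The family $(g_t)_{t\ge0}$ is ergodic, by the classical theorem of Hedlund and Hopf. For completeness, here is Mautner's proof. The group $G=\mathrm{PSL}_2(\mathbb R)$ acts unitarily on $L^2(T^1M)=L^2(\Gamma\backslash G)$, and the flow acts by diagonal matrices $D_t$. If every $D_t$ fixes $f$ and $n$ is upper or lower unipotent, then
$$\|nf-f\|=\|D_tnD_{-t}f-f\|\to0$$
as $t\to-\infty$ or $t\to+\infty$. Such elements $n$ generate $G$, so $f$ is constant.

## 3. The waiting time for a deep excursion

For each cusp $j$, choose $\kappa_j\in\mathrm{PSL}_2(\mathbb R)$ sending $\infty$ to a representative of that cusp. Let $P_j:\mathbb H\to M$ be $\kappa_j$ followed by the projection. The stabilizer of $\infty$ in $\kappa_j^{-1}\Gamma\kappa_j$ is generated by a translation $z\mapsto z+w_j$ with $w_j>0$. In this section the choice of the $\kappa_j$ is arbitrary.

For some $R_0\ge0$, the maps $P_j$ embed the cylinders $\{\operatorname{Im}z\ge e^{R_0}\}/w_j\mathbb Z$ disjointly in $M$, with relatively compact complement [I, §2.2]. Define the *height* $h$ by $h(P_jz)=\log\operatorname{Im}z$ on these cylinders and $h=R_0$ elsewhere. It is $1$-Lipschitz. Put
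$$E(T,R)=\{v:\ h(\gamma_v(t))\le R\text{ for all }0\le t\le T\},\qquad c=\frac{1}{\pi A}\sum_jw_j .$$

**Proposition 2.** *For every $\tau>0$ and every probability measure $\lambda\ll m$,*
$$\lim_{R\to\infty}\lambda\big(E(\tau e^R,R)\big)=e^{-c\tau}.$$

### Coordinates

The isometry $z\mapsto\xi-1/z$ carries the upward vertical geodesics to the geodesics with forward endpoint $\xi\in\mathbb R$. The latter are therefore
$$z_{\xi,u}(t)=\xi-\frac1{u+ie^t},\qquad u\in\mathbb R .$$
Thus $(\xi,u,t)\in\mathbb R^3$ are coordinates on the unit vectors of $\mathbb H$ that do not point straight up, and the flow translates $t$. We need three facts.

**(a)** We have $\operatorname{Im}z_{\xi,u}(t)=e^t/(u^2+e^{2t})$. This increases while $e^t<|u|$, decreases while $e^t>|u|$, and has supremum $1/(2|u|)$.

**(b)** We have $d\big(z_{\xi,u}(t),z_{\xi,u'}(t+t')\big)\le|u-u'|e^{-t}+|t'|$. To see this, join $u+ie^t$ to $u'+ie^{t+t'}$ by a horizontal and then a vertical segment.

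**(c)** Locally $dm=d\xi\,du\,dt/(\pi A)$. Indeed, $dm=dx\,dy\,d\theta/(2\pi Ay^2)$ for the vector at $x+iy$ with direction $\theta$. Here $x-\xi$ depends only on $(u,t)$, while
$$1/y=u^2e^{-t}+e^t,\qquad\theta=\tfrac\pi2-2\arg(u+ie^t),\qquad\Big|\frac{\partial(1/y,\theta)}{\partial(u,t)}\Big|=2 .$$

Write $v_j(\xi,u,t)\in T^1M$ for the image under $P_j$ of the vector with coordinates $(\xi,u,t)$.

### Proof of Proposition 2

**Step 1: the initial measure does not matter.** Fix $s\ge0$. If $v$ and $g_Tv$ both lie in $E(s,R)$, then $v\in E(T,R)$ if and only if $g_sv\in E(T,R)$. Hence
$$m\big(E(T,R)\,\triangle\,g_{-s}E(T,R)\big)\le2\big(1-m(E(s,R))\big).$$
The right side does not depend on $T$. It tends to $0$ as $R\to\infty$, because every compact geodesic segment has bounded height. Apply Lemma 1 along arbitrary sequences $(T_n,R_n)$ with $R_n\to\infty$. For each probability measure $\lambda\ll m$ we get
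$$\sup_{T\ge0}\big|\lambda(E(T,R))-m(E(T,R))\big|\to0\qquad(R\to\infty).\tag{1}$$

**Step 2: decompose at the last exit.** Let $R>R_0$. An *exit vector* is a unit vector based on $\{h=R\}$ along which $h$ has negative derivative. By (a), the exit vectors are parametrized bijectively as
$$v_j(\xi,u,-\ell),\qquad0\le\xi<w_j,\quad|u|<\tfrac12e^{-R}.$$
Here $\ell=\ell(u,R)$ is determined by $e^{-\ell}/(u^2+e^{-2\ell})=e^R$ and $e^{-\ell}>|u|$. These conditions give $e^\ell/2<e^R\le e^\ell$, so $R\le\ell<R+1$.

The set of parameters $(j,\xi,u)$ has Lebesgue measure $e^{-R}\sum_jw_j$. Let $\nu_R$ be the law of the exit vector when $(j,\xi,u)$ is uniformly distributed on this set.

The set $E(0,R)\setminus g_TE(T,R)$ consists of the vectors that have height at most $R$ at time $0$ but had height greater than $R$ at some time in $[-T,0)$. Go back to the last time the geodesic descended through height $R$. This writes each such vector uniquely as $g_tv$, where $0\le t<T$ and $v$ is an exit vector in $E(t,R)$. Conversely, every such $g_tv$ lies in the set.

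Since $g_tv=v_j(\xi,u,t-\ell)$, fact (c) and the invariance of $m$ give
$$m(E(0,R))-m(E(T,R))=ce^{-R}\int_0^T\nu_R(E(t,R))\,dt.\tag{2}$$

**Step 3: shadow the exit vector.** Fix $\varepsilon>0$. Let $v=v_j(\xi,u,-\ell)$ have law $\nu_R$. Choose $(u',t')$ uniformly in $[0,\varepsilon/3]^2$, independently of $v$, and put
$$v'=v_j(\xi,u',t'),$$
with the same $j$ and $\xi$. The law $\lambda_\varepsilon$ of $v'$ is absolutely continuous by (c), and *it does not depend on $R$*.

Let $R$ be large. During the time interval $[0,\ell]$, the lift of $\gamma_v$ descends from $\operatorname{Im}z=e^R$ to $\operatorname{Im}z=1/(1+u^2)\ge\frac12$. So $\gamma_v$ stays in $\{h\le R\}$ during that time, since $h$ is bounded on the compact set $P_j\{\frac12\le\operatorname{Im}z\le e^{R_0}\}$. Afterwards, (b) gives
$$\big|h(\gamma_v(\ell+t))-h(\gamma_{v'}(t))\big|\le|u|+u'+t'\le\varepsilon\qquad(t\ge0).$$
Hence, for all $t\ge R+1$,
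$$\lambda_\varepsilon\big(E(t,R-\varepsilon)\big)\ \le\ \nu_R\big(E(t,R)\big)\ \le\ \lambda_\varepsilon\big(E(t-R-1,R+\varepsilon)\big).\tag{3}$$

**Step 4: pass to the limit.** Put $F_R(\tau)=m(E(\tau e^R,R))$ and $G_R(\tau)=\nu_R(E(\tau e^R,R))$. Then $F_R(0)\to1$, and (2) reads
$$F_R(\tau)=F_R(0)-c\int_0^\tau G_R(s)\,ds.\tag{4}$$
Let $\underline F$ and $\overline F$ be the lower and upper limits of $F_R$ as $R\to\infty$. Both are non-increasing.

Fix $s>0$ and take $t=se^R$ in (3). We have $t=(se^\varepsilon)e^{R-\varepsilon}$, and $t-R-1\ge(se^{-2\varepsilon})e^{R+\varepsilon}$ for large $R$. Using (1) to replace $\lambda_\varepsilon$ by $m$, we obtain
$$\underline F(se^{\varepsilon})\le\liminf_{R\to\infty}G_R(s)\le\limsup_{R\to\infty}G_R(s)\le\overline F(se^{-2\varepsilon}).$$
As $\varepsilon\to0$, the outer terms tend to $\underline F(s)$ and $\overline F(s)$ for all but countably many $s$, by monotonicity. Since $0\le G_R\le1$, Fatou's lemma applied to (4) gives
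$$1-c\int_0^\tau\overline F(s)\,ds\ \le\ \underline F(\tau)\ \le\ \overline F(\tau)\ \le\ 1-c\int_0^\tau\underline F(s)\,ds .$$

So $\Delta=\overline F-\underline F$ satisfies $0\le\Delta\le1$ and $\Delta(\tau)\le c\int_0^\tau\Delta$. Iterating gives $\Delta(\tau)\le(c\tau)^n/n!$ for every $n$, so $\Delta=0$. The limit $F=\lim F_R$ therefore exists and satisfies $F(\tau)=1-c\int_0^\tau F$. Thus $F(\tau)=e^{-c\tau}$. By (1), the same limit holds with $\lambda$ in place of $m$. ∎

**Remark.** Replacing $\kappa_j$ by $z\mapsto\kappa_j(e^{r_j}z)$ lowers the height in cusp $j$ by $r_j$ and multiplies $w_j$ by $e^{-r_j}$. So the probability that, up to time $T$, the height in each cusp $j$ stays at most $\log T+r_j$ tends to $\prod_j\exp\big(-w_je^{-r_j}/(\pi A)\big)$. In particular, the maxima in different cusps are asymptotically independent.

## 4. Proofs of Theorems C and A

*Proof of Theorem C.* The set $P_j^{-1}(o)$ is locally finite and $w_j$-periodic, and its imaginary parts are bounded above. It therefore has highest points. Composing $\kappa_j$ with a dilation, we arrange that they have imaginary part $1$, as in the statement. For $\operatorname{Im}z\ge1$ we then have
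$$\log\operatorname{Im}z\ \le\ d(o,P_jz)\ \le\ \log\operatorname{Im}z+\frac{w_j}{\operatorname{Im}z}.$$
The lower bound holds because every lift of $o$ has imaginary part at most $1$. For the upper bound, go straight up from a suitable highest lift and then horizontally to $z$.

Consequently, for each $\varepsilon>0$ and all large $R$,
$$\{h\le R-\varepsilon\}\subset\{d(o,\cdot)\le R\}\subset\{h\le R\}.$$
Take $R=\log T+r$. The probability in the theorem lies between $\lambda(E(T,R-\varepsilon))$ and $\lambda(E(T,R))$. By Proposition 2, these tend to $\exp(-ce^{-r+\varepsilon})$ and $\exp(-ce^{-r})$. Let $\varepsilon\to0$. ∎

*Proof of Theorem A.* Write $\alpha(z)=z+2$ and $\sigma(z)=-1/z$. The ideal triangle with vertices $-1,1,\infty$ is a fundamental domain for $\Theta=\langle\alpha,\sigma\rangle$. So $A=\pi$, and there are two cusps, represented by $\infty$ and $1$.

For the cusp $\infty$, take $\kappa_1=\mathrm{id}$. Since $\Theta\subset\mathrm{PSL}_2(\mathbb Z)$, the largest imaginary part in the orbit $\Theta i$ is $1$. Hence $w_1=2$.

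For the cusp $1$, take $\kappa_2(z)=(z-1)/(z+1)$. This map fixes $i$. It also normalizes $\Theta$, because $\kappa_2^2=\sigma$ and $\kappa_2\alpha\kappa_2^{-1}=\sigma\alpha^{-1}$. The group and the lifts of $o$ are thus the same in both charts, so $w_2=2$.

Therefore $c=4/\pi^2$. Apply Theorem C with $r=\log(4y/\pi^2)$, for which $ce^{-r}=1/y$. ∎

## 5. The digit law

Let $\iota(x)=(1-x)/(1+x)$ and $\phi_{k,\pm}(x)=1/(2k\pm x)$. The spliced continued fraction map $S$ of [KLL, (2.1)] is the map of the unit interval whose inverse branches are $\phi_{1,+}$ and, for $k\ge2$,
$$\phi_{k,+},\qquad\phi_{k,-},\qquad\iota\phi_{k,+}\iota(x)=\frac{(k-1)x+k}{kx+k+1},\qquad\iota\phi_{k,-}\iota(x)=\frac{kx+k-1}{(k+1)x+k}.$$
Their images tile $(0,1)$. We ignore the rational points. The digit $a_1(x)$ is the index $k$ of the branch whose image contains $x$, and $a_n=a_1\circ S^{n-1}$.

Put $C=2/\log(2+\sqrt3)$. The probability measure $\mu$ has density
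$$f(x)=\frac{C}{(1+\sqrt3x)(1-(2-\sqrt3)x)}=\frac C2\Big(\frac1{x+1/\sqrt3}+\frac1{2+\sqrt3-x}\Big).$$
We verify its invariance and ergodicity along the way.

**A telescoping sum.** Write $\phi^*f=|\phi'|\,f\circ\phi$. Substitution gives $\iota^*f=f$ and
$$\phi_{k,\pm}^*f(x)=\frac C2\Big(\frac1{2k-2+\sqrt3\pm x}-\frac1{2k+\sqrt3\pm x}\Big).$$
For an integer $L\ge1$, put $b=2L+\sqrt3$. The sum of these terms over $k>L$ and both signs telescopes to $q(x)=Cb/(b^2-x^2)$. The branches $\iota\phi_{k,\pm}\iota$ with $k>L$ contribute $\iota^*q$. So, for every Borel set $B$,
$$\mu\big(\{a_1>L\}\cap S^{-1}B\big)=\int_Bp_L\,dx,\qquad p_L(x)=\frac{Cb}{b^2-x^2}+\frac{2Cb}{b^2(1+x)^2-(1-x)^2}.\tag{5}$$

**Invariance.** For $L=1$, partial fractions give
$$p_1(x)=\frac C2\Big(\frac1{2+\sqrt3+x}+\frac1{2+\sqrt3-x}+\frac1{x+1/\sqrt3}-\frac1{x+\sqrt3}\Big).$$
Hence $p_1+\phi_{1,+}^*f=f$, which says that $\mu$ is $S$-invariant.

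**Ergodicity.** This is the classical argument of Knopp and Rényi. Every branch $\phi$ satisfies $|\phi'|\le\frac14$ and $|\phi''/\phi'|\le3$ on $[0,1]$. So a composition $\psi$ of $n$ branches satisfies $|\psi'|\le4^{-n}$ and $|\psi''/\psi'|\le3\sum_{i\ge0}4^{-i}=4$.

If $S^{-1}B=B$, then each interval $J=\psi([0,1])$ satisfies
$$|B\cap J|=|\psi(B)|\ge e^{-4}|B|\,|J|,$$
where $|\cdot|$ is Lebesgue measure. Every irrational point lies in arbitrarily short intervals $J$ of this form. By the Lebesgue density theorem, $|B|$ is $0$ or $1$.

*Proof of Theorem B.* Let $E_n=\{a_1\le L,\dots,a_n\le L\}$, with $E_0=(0,1)$. Then
$$E_n\triangle S^{-1}E_n\subset\{a_1>L\}\cup\{a_{n+1}>L\},$$
and this set has measure at most $2\mu\{a_1>L\}$, which tends to $0$ as $L\to\infty$. By Lemma 1, for every probability measure $\lambda\ll\mu$,
$$\sup_{n\ge0}|\lambda(E_n)-\mu(E_n)|\to0\qquad(L\to\infty).\tag{6}$$

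By (5), $Lp_L/C$ converges uniformly on $[0,1]$ to the probability density $\frac12+(1+x)^{-2}$. Apply (6) to the measure with this density. Together with invariance and (5), this gives
$$\mu(E_n)-\mu(E_{n+1})=\mu\big(\{a_1>L\}\cap S^{-1}E_n\big)=\int_{E_n}p_L\,dx=\frac CL\big(\mu(E_n)+o(1)\big),$$
uniformly in $n$. Thus $\mu(E_{n+1})=(1-C/L)\,\mu(E_n)+o(1/L)$, and iteration gives
$$\mu(E_N)=(1-C/L)^N+o(N/L).$$
For $L=\lfloor CNy\rfloor$, the right side tends to $e^{-1/y}$. By (6), the same limit holds for every absolutely continuous probability measure in place of $\mu$. ∎
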